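# Two-dimensional Kripke Semantics with Boolean-valued Worlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavvos has shown that profunctors are dual to the categorical models of modal logic carried by presheaf categories. We prove that these models are too few, since they all identify two distinct proofs. We extend the duality to frames whose worlds carry Boolean algebras, and show that these are complete for equality of proofs. This follows from a Jónsson–Tarski representation theorem for all small categorical models, whose finiteness restrictions cannot be removed.

## 1 Introduction

Two classical theorems tie Kripke frames to modal algebras. One is a duality between frames and a special class of complete atomic algebras [21]. The other is the representation theorem of Jónsson and Tarski [14], by which every modal algebra embeds in a member of that class. The second theorem guarantees that frames validate no more equations than algebras do.

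Kavvos [15] has lifted the first theorem from provability to proofs. His frames, which we call *ordinary*, are small Cauchy-complete categories equipped with a profunctor. They are dual to presheaf categories equipped with an adjunction $\blacklozenge\dashv\Box$. A sequel [16] obtains a complete semantics of proofs, but gives up Kripke's clauses for disjunction and falsity. This paper asks whether duality and representation can both be had with those clauses intact.

Two things stand in the way. The first is that ordinary frames are incomplete: they validate an underivable equation between modal proofs (Theorem 1). Adding rules cannot fully repair this, because the consequences of a finite theory over ordinary frames need not be recursively enumerable (Theorem 2). We therefore let the proofs of $\top\vee\top$ at a world form an arbitrary Boolean algebra. Disjunction is still computed at a single world, and holds there exactly when one of its disjuncts does. The resulting duality (Theorem 11) contains the bimodule duality and the profunctor duality of [15] as special cases.

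The second is that Kripke's clause for disjunction creates infinite joins, which a model may be unable to accommodate. This makes the literal analogue of the Jónsson–Tarski theorem false, even for the new frames (Theorem 18). What is true is that every small model has a *full and faithful* embedding into the model of a frame, preserving products, exponentials, $\Box$, and any prescribed finite set of coproducts. A graded version also accounts for $\blacklozenge$ (Theorem 16). Consequently, a single frame separates all distinct proofs of the full logic (Corollary 17).

In §2 we prove incompleteness. We develop the duality for intuitionistic logic in §3 and add the modalities in §4. Sections 5 and 6 take the same two steps for the representation theorem.

A *model* is a bicartesian closed category with an adjunction $\blacklozenge\dashv\Box$ of endofunctors [7]. A *proof* is a morphism of the free model on countably many atoms. We write $\neg X$ for $X\Rightarrow 0$, and $2$ for $1+1$, with points $\mathsf t,\mathsf f$. In a distributive category, $2$ is an internal Boolean algebra, whose complement we write $\overline b$. There is also a conditional $\mathsf{if}:2\times X\times X\to X$ and a map $\mathsf{tag}:X+Y\to2$. In a model, $\iota:2\to\Box2$ sends $\mathsf t,\mathsf f$ to the points $\Box\mathsf t,\Box\mathsf f$. Presheaves are covariant, and $\mathbf y(w)=\mathcal C(w,-)$. We use the axiom of choice.

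## 2 Incompleteness

Kripke frames are complete for provability in this logic [8], and finite sets are complete for equality of non-modal proofs [19]. These two results do not combine. Let $p$ be an atom, and take variables
$$g:(p\Rightarrow2)\Rightarrow2,\qquad k:\neg\neg p\Rightarrow\Box0 .$$
Put $\beta=g(\lambda x.\mathsf t)\wedge\overline{g(\lambda x.\mathsf f)}$, and consider, in the context of both variables, the equation
$$\iota(\beta)=\iota(\mathsf f):\Box2. \tag{1}$$

**Theorem 1.** *Equation (1) holds in every ordinary frame under every valuation, but is not derivable.*

*Proof.* In an ordinary frame $(\mathcal C,R)$ the presheaf $2$ is constant, and $(\Box P)(w)=\mathrm{Hom}(R(w,-),P)$. Fix values of $g$ and $k$ at $w$. If $\beta=\mathsf f$ we are done, so suppose $\beta=\mathsf t$.

For every $w\to v$, the restriction of $g$ distinguishes the two constant functions in $(p\Rightarrow2)(v)$. Hence $\mathbf y(v)\times p$ is not empty, so $(\neg p)(v)=\emptyset$. It follows that $\neg\neg p$ is inhabited at $w$. Applying $k$ gives a map $R(w,-)\to0$. Thus $R(w,-)$ is empty and $(\Box2)(w)$ is a singleton, which proves (1).

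For a countermodel, take the poset $b\geq a\leq c$ and the presheaves $P=(Pa,Pb,Pc)$ for which $Pc$ has at most one element. They form a reflective subcategory, whose reflection collapses $Pc$. They form an exponential ideal, because $c$ is maximal. Hence they form a bicartesian closed category, in which $2=(2,2,1)$.

Let $\Box P=(Pa,1,1)$, and let $\blacklozenge P$ be the reflection of the constant presheaf on $Pa$. Both $\mathrm{Hom}(\blacklozenge P,Q)$ and $\mathrm{Hom}(P,\Box Q)$ are the set of functions $Pa\to Qa$, so this is a model.

Put $p=(\emptyset,1,\emptyset)$. Then $\neg\neg p=p$, which maps to $\Box0=(\emptyset,1,1)$; this provides $k$. The map $2\to(p\Rightarrow2)$ that forms constant functions is invertible; let $g$ be its inverse. Then $\beta=\mathsf t$, whereas $\iota(\mathsf t)\ne\iota(\mathsf f)$ at $a$. ∎

If equational hypotheses are allowed, completeness fails even without modalities.

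**Theorem 2.** *There is a finite equational theory in the simply typed $\lambda$-calculus with sums whose consequences in presheaf categories are not recursively enumerable.*

*Proof.* Take an atom $D$ with constants for zero $z$, successor $s$, addition and multiplication, subject to the usual recursion equations. Add constants $e:D\times D\to2$ and $m:(D\Rightarrow2)\to D$, with axioms
$$e(x,x)=\mathsf t,\quad e(sx,z)=e(z,sx)=\mathsf f,\quad e(sx,sy)=e(x,y),\quad \mathsf{if}(e(x,y),x,y)=y,$$
$$q(z)\wedge\big(\overline{q(mq)}\vee q(s(mq))\big)\le q(x).$$
The natural numbers are a model: let $mq$ be the predecessor of the least number at which $q$ fails, if there is such a predecessor, and $0$ otherwise.

In any presheaf model, define $q(x)=\mathsf t$ just when $e(x,\underline n)=\mathsf t$ for some numeral $\underline n$. Since $2$ is constant, $q$ is natural. It holds of $z$ and is closed under $s$, so by the last axiom it holds everywhere. Hence every element of $D$, at every world, is a numeral.

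For polynomials $F,G$ with coefficients in $\mathbb N$, it follows that $e(F(\vec x),G(\vec x))=\mathsf f$ holds in all presheaf models iff $F=G$ has no solution in $\mathbb N$. By the Davis–Putnam–Robinson–Matiyasevich theorem [18], the set of such pairs $F,G$ is not recursively enumerable. ∎

## 3 Intuitionistic Logic I

Both arguments exploit the fact that $2$ has exactly two elements at every world. The following frames drop that restriction.

**Definition 3.** A *Boolean-valued frame*, or simply a *frame*, is a small category $\mathcal C$ in which every object has a square $w^2=w\times w$, and in which, for every $k:w\to v$, the diagram
$$\begin{array}{ccc} w&\xrightarrow{\ k\ }&v\\ {\scriptstyle\delta}\big\downarrow&&\big\downarrow{\scriptstyle\delta}\\ w^2&\xrightarrow{\ k^2\ }&v^2\end{array}$$
is a pushout, where $\delta$ is the diagonal. We write $\mathbf{Sq}(\mathcal C)$ for the full subcategory of $[\mathcal C,\mathbf{Set}]$ on the functors that preserve squares.

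The *Booleans* at $w$ are the elements of $B(w)=\{b:w^2\to w\mid b\delta=\mathrm{id}\}$. The pushout condition makes $B$ a presheaf: $k\cdot b$ is the unique $b'\in B(v)$ with $b'k^2=kb$. It also says that $(b,k)\mapsto bk^2$ is a natural isomorphism
$$B\times\mathbf y(w)\cong\mathbf y(w^2). \tag{2}$$

Every poset is a frame, with $w^2=w$. Each $B(w)$ is then a singleton, and $\mathbf{Sq}(\mathcal C)$ is the lattice of upper sets. Ordinary frames will reappear in §3.1.

To describe disjunction we use an observation about distributive categories.

**Lemma 4.** *Let $\mathcal D$ be distributive, let $u:\mathcal D\to\mathbf{Set}$ preserve finite products, and let $x_0\in uX$.*

1. *The map $\mathsf{inl}$ is a bijection from $uX$ onto the elements of $u(X+Y)$ with tag $\mathsf t$.*
2. *If also $y_0\in uY$, then $(b,x,y)\mapsto\mathsf{if}(b,\mathsf{inl}\,x,\mathsf{inr}\,y)$ is a bijection onto $u(X+Y)$ from the set of triples with $x=\mathsf{if}(b,x,x_0)$ and $y=\mathsf{if}(b,y_0,y)$.*

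*Proof.* Distributivity gives $l:(X+Y)\times X\to X$ with $l(\mathsf{inl}\,x,x_0)=x$ and $l(\mathsf{inr}\,y,x_0)=x_0$, and symmetrically $r:(X+Y)\times Y\to Y$. For (1), $\mathsf{inl}$ has the retraction $l(-,x_0)$, and $t=\mathsf{if}(\mathsf{tag}\,t,\mathsf{inl}\,l(t,x_0),t)$. For (2), the inverse is $t\mapsto(\mathsf{tag}\,t,l(t,x_0),r(t,y_0))$. The required identities hold in $\mathcal D$ by case analysis, with $x_0,y_0$ as variables, and $u$ preserves them. ∎

**Lemma 5.** *The category $\mathbf{Sq}(\mathcal C)$ is a reflective exponential ideal in $[\mathcal C,\mathbf{Set}]$. It contains the representables and is closed under sifted colimits, so it is locally presentable and bicartesian closed. Moreover, in $\mathbf{Sq}(\mathcal C)$:*

1. *$\mathbf y(w^2)\cong\mathbf y(w)+\mathbf y(w)$ and $2\cong B$;*
2. *a colimit of presheaves that are empty at $w$ is empty at $w$;*
3. *if $Q(w)=\emptyset$, then $\mathsf{inl}:P(w)\to(P+Q)(w)$ is bijective.*

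*Proof.* Preservation of squares is a small orthogonality condition, which gives the reflection. Representables preserve products, and finite products of sets commute with sifted colimits. By (2), $Q$ preserves squares iff the map $(B\Rightarrow Q)\to Q\times Q$, given by evaluation at the two projections, is invertible. This property passes from $Q$ to $P\Rightarrow Q$.

The first part of (1) follows from the Yoneda lemma. Together with (2) it gives $2\times\mathbf y(w)\cong B\times\mathbf y(w)$ over $\mathbf y(w)$, naturally in $w$. Taking fibres over $\mathrm{id}_w$ gives $2\cong B$.

Let $\mathcal C_w$ be the full subcategory of objects that have a morphism to $w$. Both it and its complement are closed under squares. Restriction $\mathbf{Sq}(\mathcal C)\to\mathbf{Sq}(\mathcal C_w)$ therefore has a right adjoint, namely extension by singletons, and so preserves colimits. A presheaf that is empty at $w$ restricts to the initial object. This proves items 2 and 3. ∎

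Thus $B(w)$ is a Boolean algebra, and implication is interpreted exactly as in [15]. Falsity has no proofs. By Lemmas 4 and 5, the set $(P+Q)(w)$ is determined by $P(w)$, $Q(w)$ and the conditionals at $w$. It is inhabited iff $P(w)$ or $Q(w)$ is, and it is their disjoint union when $B(w)$ has two elements.

**Lemma 6.** *Let $\mathcal D$ be a locally small distributive category.*

1. *If $N:\mathcal D\to\mathbf{Sq}(\mathcal C)$ preserves finite products and $1+1$, then $NX+NY\to N(X+Y)$ is bijective at every world where $NX$ and $NY$ are both inhabited.*
2. *Let $\mathcal W\subseteq\mathcal D$ be a small full subcategory closed under $W\mapsto W+W$. Then $\mathcal W^{\mathrm{op}}$ is a frame, and the nerve $N:\mathcal D\to\mathbf{Sq}(\mathcal W^{\mathrm{op}})$, $NX=\mathcal D(-,X)$, preserves finite products and $1+1$.*
3. *The nerve preserves $X+Y$ provided that, whenever $W\in\mathcal W$ has no map to one summand, every map $W\to X+Y$ factors through the other.*

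*Proof.* In (1), $N$ preserves conditionals, so Lemma 4(2) describes both sides by the same triples. In (2), the codiagonal of $W$ is the projection $2\times W\to W$. Its naturality squares are pullbacks, and its sections are the maps $W\to2$, so $B\cong N2$. For (3), use (1) where both summands are inhabited, and Lemmas 5(3) and 4(1) elsewhere. ∎

### 3.1 Prime algebraic categories

We now characterise the categories $\mathbf{Sq}(\mathcal C)$ without reference to frames.

**Definition 7.** An object $W$ of a locally small cocomplete category is *prime* if:

- $\mathrm{Hom}(W,-)$ preserves sifted colimits;
- there is no map $W\to0$;
- whenever there is no map $W\to Y$, every map $W\to X+Y$ factors through $\mathsf{inl}$.

Such a category is *prime algebraic* if it is cartesian closed and strongly generated by a set of primes.

In a complete lattice these are the usual completely prime elements. Tiny objects, whose hom-functors preserve all colimits, are prime as well. Hence prime algebraic lattices and presheaf categories are both prime algebraic categories.

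Call $w$ and $v$ *linked* if there are morphisms $w\to v\to w$. A frame is *saturated* if its idempotents split and linked objects have a product. This condition plays the role of Cauchy-completeness. A square-preserving functor automatically preserves products of linked objects. Indeed, $w$ and $v$ are retracts of $z=w\times v$, so the comparison map for $w\times v$ is a retract of the one for $z^2$.

**Theorem 8.** *A category is prime algebraic iff it is equivalent to $\mathbf{Sq}(\mathcal C)$ for a frame $\mathcal C$. The frame may be chosen saturated, and the primes are then exactly the representables.*

*Proof.* The representables of $\mathbf{Sq}(\mathcal C)$ form a strong generator, and are prime by Lemma 5.

For the converse we use the following fact [3, Theorem 6.9 and its proof]. If a cocomplete category has a strong generator whose hom-functors preserve sifted colimits, then every object is a sifted colimit of finite coproducts of generators.

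Let $\mathcal K$ be prime algebraic. By this fact, every prime is a retract of a finite coproduct of generators. So the primes form an essentially small category $\mathcal W$. It is closed under retracts and under coproducts of linked objects, so $\mathcal W^{\mathrm{op}}$ is a saturated frame by Lemma 6(2).

The nerve $N:\mathcal K\to\mathbf{Sq}(\mathcal W^{\mathrm{op}})$ preserves sifted colimits and $0$ by primality, and binary coproducts by Lemma 6(3). It is therefore cocontinuous. The map $\mathcal K(X,Y)\to\mathrm{Hom}(NX,NY)$ is bijective for prime $X$ by Yoneda, and hence for all $X$ by passing to colimits. Every object of the codomain is a colimit of representables, so $N$ is an equivalence.

Finally, let $\mathcal C$ be saturated and let $P\in\mathbf{Sq}(\mathcal C)$ be prime. Write $P$ as a retract of a finite sum $\sum_i\mathbf y(w_i)$. By primality we may discard each summand that receives no map from $P$, and at least one summand remains. The remaining $w_i$ are pairwise linked, so their sum is representable. Since idempotents split, $P$ is representable too. ∎

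For an ordinary frame with underlying category $\mathcal A$, the primes of $[\mathcal A,\mathbf{Set}]$ are the non-empty finite sums of pairwise linked representables. One recovers $\mathcal A$ as the worlds with exactly two Booleans.

### 3.2 Morphisms

A *morphism of frames* is a functor $f:\mathcal C\to\mathcal D$ that preserves squares and induces bijections $B(w)\to B(fw)$.

**Lemma 9.** *For saturated frames, $f\mapsto f^*$ is an equivalence between morphisms $\mathcal C\to\mathcal D$ and functors $\mathbf{Sq}(\mathcal D)\to\mathbf{Sq}(\mathcal C)$ that are both continuous and cocontinuous.*

*Proof.* Precomposition $f^*$ preserves limits, sifted colimits and $0$, since these are pointwise. It preserves $2$ by hypothesis, and so preserves binary coproducts by Lemmas 6(1) and 5(3).

Conversely, a continuous and cocontinuous functor $F$ has a left adjoint $f_!$, by local presentability. As $F$ is cocontinuous, $f_!$ preserves primes. By Theorem 8 there is a functor $f$ with $f_!\mathbf y\cong\mathbf yf$, and then $F\cong f^*$. This $f$ preserves squares because $f_!$ preserves coproducts. It is bijective on Booleans because $F$ preserves $2$. Natural transformations correspond by adjointness and density of the representables. ∎

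### 3.3 Related work

Boolean algebras acting on sets by conditionals were studied by Bergman [6]. Johnstone [13] characterised the single-sorted varieties that are cartesian closed. Garner [10] showed that the non-degenerate finitary ones consist of sets with compatible actions of a monoid and a Boolean algebra. The idea of combining these two kinds of action is theirs, and Theorem 8 is a many-sorted relative of Garner's classification. The use of product-preserving presheaves and sifted colimits in two-dimensional Kripke semantics is due to Kavvos [16].

## 4 Modal Logic I

An accessibility relation on a frame must respect squares in both of its arguments.

**Definition 10.** A *modal frame* is a frame $\mathcal C$ with a profunctor $R:\mathcal C^{\mathrm{op}}\times\mathcal C\to\mathbf{Set}$ such that each $R(w,-)$ preserves squares, and each map
$$B(v)\times R(w,v)\to R(w^2,v),\qquad (b,r)\mapsto\mathsf{if}(b,r\pi_1,r\pi_2)$$
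is bijective.

Over a poset this is precisely a bimodule. In general, the second condition says that $R(w^2,-)$ is the coproduct of two copies of $R(w,-)$ in $\mathbf{Sq}(\mathcal C)$. Therefore the usual formula
$$(\Box_RP)(w)=\mathrm{Hom}(R(w,-),P)$$
defines an endofunctor of $\mathbf{Sq}(\mathcal C)$. Its left adjoint sends $P$ to the colimit of the presheaves $R(v,-)$ over the elements $(v,x)$ of $P$. By Lemma 5(2),
$$(\blacklozenge_RP)(w)\neq\emptyset\iff\text{there is }v\text{ with }R(v,w)\ne\emptyset\text{ and }P(v)\neq\emptyset. \tag{3}$$

Let $\mathbf{BVProf}$ consist of the saturated modal frames. A morphism $(\mathcal C,R)\to(\mathcal D,S)$ is a morphism of frames $f$ together with a natural transformation $\alpha:R\Rightarrow S(f-,f-)$.

Let $\mathbf{PrimeCatO}$ consist of the models whose underlying category is prime algebraic. A morphism is a continuous and cocontinuous functor $F$ together with a natural transformation $\gamma:F\Box\Rightarrow\Box F$. On both sides we identify isomorphic morphisms.

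**Theorem 11 (Duality).** *There is an equivalence*
$$\mathbf{BVProf}^{\mathrm{op}}\simeq\mathbf{PrimeCatO}.$$
*Under it, $\gamma$ is invertible iff every transpose $f_!R(w,-)\to S(fw,-)$ of $\alpha$ is invertible.*

*Proof.* Given an adjunction on $\mathbf{Sq}(\mathcal C)$, put $R(w,-)=\blacklozenge\mathbf y(w)$. This defines a modal frame, because $\blacklozenge$ preserves the coproduct $\mathbf y(w^2)$. By Yoneda, $\Box\cong\Box_R$. Together with Theorem 8, this gives essential surjectivity.

Lemma 9 matches $f$ with $F=f^*$. Passing to left adjoints, $\gamma$ corresponds to a transformation $f_!\blacklozenge_R\Rightarrow\blacklozenge_Sf_!$, which is invertible iff $\gamma$ is. Both functors are cocontinuous, so this amounts to a natural family $f_!R(w,-)\to S(fw,-)$ on the representables. Transposing along $f_!\dashv f^*$ gives $\alpha$. ∎

Restricting the right-hand side to its full subcategory of lattices gives the bimodule duality of [15, §3]. Restricting it to presheaf categories gives the profunctor duality of [15, §5]. The last sentence of the theorem extends the description of modally open maps given there.

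## 5 Intuitionistic Logic II

Fix a small model $\mathcal M$. In one dimension, the worlds of a canonical frame are found among the filters of an algebra. Here we look for them in the category $\mathcal A$ of finite-product-preserving functors $\mathcal M\to\mathbf{Set}$. This category is locally finitely presentable, its limits and sifted colimits are pointwise, and each of its objects is a sifted colimit of representables [3].

### 5.1 Covers

It is convenient to work in $\mathcal P=\mathcal A^{\mathrm{op}}$, which contains $\mathcal M$ as a full subcategory by the Yoneda lemma.

**Lemma 12.**

1. *The inclusion $\mathcal M\to\mathcal P$ preserves finite products and finite coproducts. For $X\in\mathcal P$ and $A,C\in\mathcal M$ we have $\mathcal P(X\times A,C)\cong\mathcal P(X,A\Rightarrow C)$.*
2. *Finite coproducts in $\mathcal P$ commute with cofiltered limits and are stable under pullback. In particular, $\mathcal P$ is distributive.*
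3. *The functor $\blacklozenge$ extends to an endofunctor of $\mathcal P$ that preserves finite coproducts and cofiltered limits. For $C\in\mathcal M$ we have $\mathcal P(\blacklozenge X,C)\cong\mathcal P(X,\Box C)$.*

*Proof.* We argue in $\mathcal A$, writing $\otimes$ for its coproduct. The first sentence of (1) is immediate from Yoneda. There is a natural isomorphism
$$\mathcal M(A,-)\otimes z\cong z(A\Rightarrow-),$$
because both sides preserve sifted colimits in $z$ and agree on representables. This proves the rest of (1).

It also shows that $v\otimes-$ preserves finite products when $v$ is representable. Finite products commute with sifted colimits, so the same holds for every $v$. The pushout $v\otimes_uz$ is a reflexive coequaliser of $v\otimes u\otimes z\rightrightarrows v\otimes z$, naturally in $z\in u/\mathcal A$. Hence it too preserves finite products in $z$. This is the stability in (2). The commutation in (2) holds pointwise.

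For (3), define $\blacklozenge X=X\circ\Box$. ∎

A *cover* is a morphism of $\mathcal P$ that is a cofiltered limit of split epimorphisms in the arrow category. Equivalently, it is a pure morphism of $\mathcal A$. We use the duals of the following standard facts about purity [1, 2.28–2.31], [2]:

- Covers are regular epimorphisms.
- Covers are closed under composition, pullback and cofiltered limits.
- If $pq$ is a cover, then so is $p$.

By Lemma 12, the functors $-+X$ and $\blacklozenge$ preserve covers. In particular, finite sums of covers are covers.

### 5.2 Worlds

Fix a finite set $Z$ of objects of $\mathcal P$ and a finite set $E$ of covers. The set $Z$ lists the disjuncts that worlds must decide, and $E$ will be needed for $\blacklozenge$. For $X\in\mathcal P$ put
$$Z_X=\{z\in Z\mid\mathcal P(X,z)=\emptyset\},\qquad J_X=\sum_{z\in Z_X}z .$$
An object $W$ is *projective* for $e:X\to Y$ if every map $W\to Y$ factors through $e$.

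**Definition 13.** A *$(Z,E)$-world* is an object $W$ that has no map to $J_W$, and that is projective for $\mathsf{inl}:1\to1+J_W$ and for every member of $E$.

A *resolution* of $X$ is a finite family of maps $p_i:W_i\to X$ from worlds such that $\sum_iW_i\to X$ is a cover, and every map from a world to $X$ factors through some $p_i$.

**Lemma 14.** *Every object of $\mathcal P$ has a resolution.*

*Proof.* We use induction on the size of $Z_X$. Let $J=J_X$. Call a map $Y'\to X'$ a *$J$-cover* if the induced map $Y'+X'\times J\to X'$ is a cover.

Every cover is a $J$-cover. So is $\mathsf{inl}:1\to1+J$, since its induced map splits. By Lemma 12(2), $J$-covers are stable under pullback, and a cofiltered limit of $J$-covers of a fixed object is again a $J$-cover. They also compose. Given $J$-covers $Y''\to Y'\to X'$, the composite
$$Y''+Y'\times J+X'\times J\longrightarrow Y'+X'\times J\longrightarrow X'$$
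is a cover, and it factors through $Y''+X'\times J\to X'$.

Let $G=E\cup\{\mathsf{inl}:1\to1+J\}$. The small object argument in $\mathcal A$ gives a map $Y\to X$ that is a transfinite composite of pullbacks of members of $G$, with $Y$ projective for all of $G$. By the preceding paragraph, $Y\to X$ is a $J$-cover. That is,
$$Y+\sum_{z\in Z_X}X\times z\longrightarrow X \tag{4}$$
is a cover.

If $Y$ has no map to $J$, then $Z_Y=Z_X$ and $Y$ is a world. Otherwise $Y\to X$ factors through $X\times J$, and we delete $Y$ from (4), which remains a cover. For $z\in Z_X$ we have $Z_{X\times z}\subsetneq Z_X$, so $X\times z$ has a resolution by induction. Substituting these resolutions into (4) gives a cover of $X$ by a finite sum of worlds.

Now let $W\to X$ be a map from a world, so that $Z_W\subseteq Z_X$. If the inclusion is strict, the map factors through some $X\times z$, and hence through a member of its resolution. If $Z_W=Z_X$, then $W$ is projective for $G$, so the map lifts to $Y$ one stage at a time. In this case $Y$ was not deleted, because $W$ has no map to $J$. ∎

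To obtain small frames, choose a small full subcategory $\mathcal P_0\subseteq\mathcal P$ that contains $\mathcal M$ and is closed under finite limits, finite coproducts and $\blacklozenge$. We also require it to contain a $(Z,E)$-resolution of $X$ whenever $X$, $Z$ and $E$ lie in it. Such a subcategory is built in $\omega$ steps. From now on all data are taken in $\mathcal P_0$.

Let $\mathcal W$ be the full subcategory of $(Z,E)$-worlds in $\mathcal P_0$. It is closed under $W\mapsto W+W$, so $\mathcal W^{\mathrm{op}}$ is a frame by Lemma 6(2).

**Lemma 15.** *The nerve $N:\mathcal P_0\to\mathbf{Sq}(\mathcal W^{\mathrm{op}})$ is full and faithful. It preserves finite products, $1+1$, all finite coproducts of members of $Z$, and the exponentials of $\mathcal M$.*

*Proof.* Resolutions are jointly epic, so $N$ is faithful. Let $\phi:NX\to NY$ be natural, let $(p_i:W_i\to X)$ be a resolution, and put $c_i=\phi(p_i):W_i\to Y$. By naturality and faithfulness, $c_i$ and $c_j$ agree on $W_i\times_XW_j$. Since coproducts are stable, the sum of these pullbacks is the kernel pair of $\sum_iW_i\to X$. That map is a regular epimorphism, so there is $c:X\to Y$ with $cp_i=c_i$. Every element of $NX$ factors through some $p_i$, whence $\phi=Nc$.

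Products and $1+1$ are preserved by Lemma 6(2). For $A,C\in\mathcal M$, full faithfulness gives
$$(NA\Rightarrow NC)(W)=\mathrm{Hom}(NW\times NA,NC)\cong\mathcal P(W\times A,C)\cong N(A\Rightarrow C)(W).$$

No world maps to $0$, so $N0=0$. Let $X$ and $Y$ be finite sums of members of $Z$. Let $t:W\to X+Y$, where the world $W$ has no map to $Y$. Then $Y$ maps to $J_W$. If $W$ had no map to $X$, then $X$ would also map to $J_W$, and so would $W$, which is impossible. Hence there is some $x_0:W\to X$.

The composite $W\to X+Y\to1+J_W$ factors through $\mathsf{inl}$, so $\mathsf{tag}\,t=\mathsf t$. By Lemma 4(1), $t$ factors through $X$. Thus $N$ preserves $X+Y$ by Lemma 6(3). ∎

## 6 Modal Logic II

Let $\mathcal W$ and $\mathcal W'$ be two categories of worlds, possibly for different choices of $(Z,E)$, with nerves $N$ and $N'$. For $V\in\mathcal W$ and $W\in\mathcal W'$ define
$$R(V,W)=\mathcal P(W,\blacklozenge V). \tag{5}$$
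In terms of functors, an element of this set is a natural transformation $V\circ\Box\Rightarrow W$. It is the proof-relevant form of the canonical relation $\Box^{-1}V\subseteq W$ between filters.

We have $R(V,-)=N'\blacklozenge V$ and $N'\blacklozenge(V+V)\cong2\times N'\blacklozenge V$. So $R$ satisfies the conditions of Definition 10, and induces an adjunction between $\mathbf{Sq}(\mathcal W^{\mathrm{op}})$ and $\mathbf{Sq}(\mathcal W'^{\mathrm{op}})$. For $C\in\mathcal M$, Lemma 15 gives
$$(\Box_RN'C)(V)=\mathrm{Hom}(N'\blacklozenge V,N'C)\cong\mathcal P(\blacklozenge V,C)\cong(N\Box C)(V). \tag{6}$$

For $X\in\mathcal P_0$, the assignment $x\mapsto N'\blacklozenge x$ is a map $NX\to\Box_RN'\blacklozenge X$. Write
$$\theta_X:\blacklozenge_RNX\to N'\blacklozenge X$$
for its transpose. It is natural in $X$, invertible for $X\in\mathcal W$, and on $\mathcal M$ it is the mate of (6).

**Theorem 16 (Representation).** *Let $\mathcal M$ be any small model.*

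1. *For every finite set $\Sigma$ of objects there are a modal frame $(\mathcal C,R)$ and a full and faithful functor $N:\mathcal M\to\mathbf{Sq}(\mathcal C)$ that preserves finite products, exponentials, $\Box$, and finite coproducts of members of $\Sigma$.*
2. *For every sequence $\Sigma_0,\Sigma_1,\dots$ of finite sets of objects there are a modal frame $\mathcal C=\coprod_n\mathcal C_n$, in which $R$ leads only from level $n$ to level $n+1$, and a functor $N:\mathcal M\to\mathbf{Sq}(\mathcal C)$ that preserves finite products, exponentials and $\Box$. On each level $n$, this functor is full and faithful and preserves finite coproducts of members of $\Sigma_n$. For $A\in\Sigma_n$, the comparison $\blacklozenge_RNA\to N\blacklozenge A$ is invertible on level $n+1$.*

*Proof.* For (1), let $\mathcal W=\mathcal W'$ be the $(\Sigma,\emptyset)$-worlds, and apply Lemma 15 and (6).

For (2), let level $0$ consist of the $(\Sigma_0,\emptyset)$-worlds, and join consecutive levels by (5). Suppose level $n$ is given by $\mathcal W$, with nerve $N$. It suffices to choose finite sets $Z'\supseteq\Sigma_{n+1}$ and $E'$ so that $\theta_A$ is invertible for each $A\in\Sigma_n$. We describe what one such $A$ contributes to them.

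Take level-$n$ resolutions $(V_i\to A)_i$ and $(V_{ijk}\to V_i\times_AV_j)_k$. By their factorisation property,
$$\coprod NV_{ijk}\rightrightarrows\coprod NV_i\to NA$$
is a coequaliser of presheaves. Its reflection is a coequaliser in $\mathbf{Sq}(\mathcal W^{\mathrm{op}})$, which $\blacklozenge_R$ preserves.

Put all $\blacklozenge V_i$ and $\blacklozenge V_{ijk}$ into $Z'$, and write $X_0=\sum V_i$ and $X_1=\sum V_{ijk}$. The map $\theta$ is invertible on worlds, and $N'$ preserves the sums $\blacklozenge X_0$ and $\blacklozenge X_1$ by Lemma 15. So $\theta_A$ is invertible as soon as
$$\mathcal P(W,\blacklozenge X_1)\rightrightarrows\mathcal P(W,\blacklozenge X_0)\to\mathcal P(W,\blacklozenge A) \tag{7}$$
is a coequaliser of sets for every $W\in\mathcal W'$. We arrange this by putting three covers into $E'$.

Let $p:X_0\to A$ be the cover given by the first resolution, and let $\pi_1,\pi_2:K\rightrightarrows X_0$ be its kernel pair. Since $K\cong\sum V_i\times_AV_j$, the other resolutions give a cover $q:X_1\to K$. The first two covers are $\blacklozenge p$ and $\blacklozenge q$. The third is
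$$\zeta=\blacklozenge\pi_1\times\blacklozenge\pi_1:\ \blacklozenge K\times_{\blacklozenge X_0}\blacklozenge K\longrightarrow\blacklozenge X_0\times_{\blacklozenge A}\blacklozenge X_0,$$
whose domain is the kernel pair of $\blacklozenge\pi_2$.

To see that $\zeta$ is a cover, note that its construction from $p$ is functorial and preserves cofiltered limits. It is therefore enough to show that $\zeta$ splits whenever $p$ has a section $s$. In that case put $h=\langle\mathrm{id},sp\rangle:X_0\to K$. Then $\blacklozenge h\times\blacklozenge h$ is a section of $\zeta$.

Let $W$ be projective for these three covers. Projectivity for $\blacklozenge p$ makes the last map of (7) surjective. Suppose $x,x':W\to\blacklozenge X_0$ have the same image. Projectivity for $\zeta$ gives $k,k':W\to\blacklozenge K$ whose first projections are $x$ and $x'$, and whose second projections coincide. Both lift along $\blacklozenge q$. Hence $x$ and $x'$ are identified in the coequaliser of the parallel pair in (7), as required. ∎

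By Theorems 8 and 11, the frames may be replaced by saturated ones without changing their models.

### 6.1 Completeness

A *theory* consists of typed constants and equations. In the language without $\blacklozenge$, terms are built from the bicartesian closed structure and the product-preserving functor $\Box$.

**Corollary 17.**

1. *There is a single modal frame, with a single valuation, in which any two distinct parallel proofs have distinct interpretations.*
2. *Let $\mathbb T$ be a theory in the language without $\blacklozenge$ that mentions only finitely many sum types. An equation of that language holds in all models of $\mathbb T$ iff it holds in all models of $\mathbb T$ on modal frames.*

*Proof.* For (1), apply Theorem 16(2) to the free model, with $\Sigma_n$ the first $n$ formulas of an enumeration. Interpret each atom $p$ by $Np$.

The non-modal connectives act level by level, while $\Box_R$ reads only the next level and $\blacklozenge_R$ only the previous one. By induction on a formula $A$, the canonical comparisons therefore give isomorphisms $\llbracket A\rrbracket\cong NA$ on all sufficiently high levels. They respect the structural morphisms of each connective, including the unit and counit, since $\theta$ is the mate of (6). By induction on a proof $t$, they identify $\llbracket t\rrbracket$ with $Nt$ on all sufficiently high levels. Since $N$ is faithful on every level, distinct proofs are separated.

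For (2), an equation that fails in some model of $\mathbb T$ fails in a small one. Apply Theorem 16(1) to it, with $\Sigma$ containing the summands of all sum types in $\mathbb T$ and in the equation. The embedding transports the interpretation of $\mathbb T$ and preserves the failure. ∎

Part (1) fails for ordinary frames by Theorem 1, and part (2) fails for them by Theorem 2.

### 6.2 The limits of representation

One would like to dispense with $\Sigma$ in Theorem 16(1), and with the levels in Theorem 16(2). Neither is possible.

**Theorem 18.** *There are a small model $\mathcal M$ and a finite set $\Sigma$ of its objects with the following property. Let $(\mathcal C,R)$ be a modal frame, and let $N:\mathcal M\to\mathbf{Sq}(\mathcal C)$ preserve finite products and $\Box$. Then $N$ is not faithful if either*

1. *it preserves all binary coproducts; or*
2. *it preserves binary coproducts of members of $\Sigma$, and $\blacklozenge_RNA\cong N\blacklozenge A$ for all $A\in\Sigma$.*

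*Proof.* For $k\ge1$, consider the classical Kripke frame on $\{\rho\}\cup\mathbb Z/k$ in which the root $\rho$ sees every $i\in\mathbb Z/k$, and $i$ sees only $i+1$. The families of finite sets indexed by its worlds form a model $\mathcal M_k$. Let $\mathcal M$ be the reduced product of these models. Its objects are sequences of objects, and its morphisms are sequences of morphisms, defined and compared for all large $k$.

Let $U$, $V$ and $U_n$ be the subterminal objects supported on the cycle, on the root, and on the residue of $n\in\mathbb N$, respectively. Let $V_n$ be the complement of $U_n$. Note that $\blacklozenge U\cong U$. Put $\Sigma=\{1,U,V,U_0,V_0\}$.

Let $u_n:1\to2$ be the characteristic map of $U_n$, and let $a_n=\Box u_n$, a point of the internal Boolean algebra $\Box2$. Let $\sigma$ be the automorphism of $\Box2$ that shifts $2^{\mathbb Z/k}$ cyclically at the root, and is the identity elsewhere. Let $\exists:\Box2\to\Box2$ fix $\bot$ and send every other element to $\top$. In a finite Boolean algebra $\sigma x\le x$ forces $\sigma x=x$, so $\mathcal M$ satisfies
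$$x\wedge\overline{\sigma x}\le\exists(\sigma x\wedge\overline x),\qquad\exists\bot=\bot. \tag{8}$$
After restriction to $V$ we have $\sigma a_n=a_{n+1}$ and $a_0\neq\bot$, and also $a_0\wedge a_n=\bot$ for $n\geq1$.

We claim that, under either hypothesis, each $Nu_n$ equals $\mathsf t$ or $\mathsf f$ at each world $w$. If $N$ preserves $U_n+V_n\cong1$, then $NU_n$ or $NV_n$ is inhabited at $w$ by Lemma 5(2), and the claim follows for that $n$. This settles case (1), and also $n=0$ in case (2).

In case (2) we continue by induction. If $NV$ is inhabited at $w$, then $Nu_{n+1}=\mathsf f$ there. Otherwise $NU\cong\blacklozenge_RNU$ is inhabited at $w$. By (3) there is $r\in R(v,w)$ with $NU$ inhabited at $v$. In $\mathcal M$ we have $a_{n+1}=\iota u_n$ after restriction to $U$. By the induction hypothesis, $Na_{n+1}$ at $v$ is therefore the constant map $\mathsf t$ or $\mathsf f$ on $R(v,-)$. Its value at $r$ is $Nu_{n+1}$ at $w$, which proves the claim.

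Define a point of $2$ in $\mathbf{Sq}(\mathcal C)$ that is $\mathsf t$ at the worlds where some $Nu_n$ is $\mathsf t$, and $\mathsf f$ elsewhere. By the claim it is natural, and it is the pointwise join of the $Nu_n$. Hence the images of the $a_n$ have a join $j$ in the Boolean algebra
$$\mathrm{Hom}(NV,\Box_R2)\cong\mathrm{Hom}(\blacklozenge_RNV,2).$$
Omit $N$ from the notation. The map $\sigma$ induces an automorphism of this algebra, so $\sigma j=\bigvee_{n\ge1}a_n$. Thus $\sigma j\le j$ and $a_0\le j\wedge\overline{\sigma j}$. Now (8) gives $a_0=\bot$ on $NV$, so $N$ is not faithful. ∎

Our complete frame is infinite. We do not know whether frames with finite Boolean algebras $B(w)$ suffice for Corollary 17(1), nor whether equality of proofs is decidable.

## 7 Other related work

The closest representation theorem is the one for the stable semantics of Kavvos [16]. It uses presheaves that preserve all finite products, and it preserves all finite coproducts of a model. However, it has a world at which falsity is provable, and worlds that prove a disjunction without proving either disjunct. Theorem 18 shows that the frames of the present paper, which exclude such worlds, cannot preserve all coproducts. Theorem 16 shows that they preserve enough for completeness.

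Evaluating a category on its set-valued models goes back to Joyal [17, Theorem 6.3.5] and, for regular categories, to Barr. We borrow from Barr [5] the method of obtaining fullness from projective covers in the opposite of a category of models. The additional step here is the finite induction of Lemma 14, which handles disjunction without making Booleans two-valued. Ghilardi and Marquès [11] give a Joyal-style representation for first-order modal logic, in which the modalities act on predicates.

Harnik and Makkai [12] represent bicartesian closed categories in a way that reflects the existence of proofs. Equality of proofs with sums has been studied through sheaves by Fiore and Simpson [9] and by Altenkirch et al. [4], and through focusing by Scherer [19]. These works do not treat modalities. Finally, the argument of Theorem 18, which plays an infinite join against an induction principle, is in the tradition of Thomason's incompleteness theorem for tense logic [20].
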